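\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{indentfirst}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\title{The Miyaoka--Yau Inequality for Smooth Fibrations\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, and let $\pi:X\to C$ be a smooth non-isotrivial family of curves of genus $g\ge2$ over a smooth proper curve. We call $c_1^2(X)/c_2(X)$ the slope of $X$. Over the complex numbers the slope is bounded independently of $g$.

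\medskip
\noindent\textbf{Theorem.} (Miyaoka--Yau inequality, in the strict form of Liu \cite{Li}) If $k=\C$, then $c_1^2(X)<3c_2(X)$.
\medskip

In characteristic $p$ there is no such bound. Base change by the Frobenius morphism of $C$ preserves $c_2$ and multiplies the positive number $c_1^2-2c_2$ by $p$ \cite{Sz1}. Parshin suggested that an inequality of Miyaoka--Yau type should survive when $\Pic X$ is smooth \cite{P}. Jang disproved this by showing that Frobenius base change preserves the smoothness of $\Pic X$ when $\pi$ is generically ordinary \cite{J}.

All these fibrations have zero Kodaira--Spencer class, which is the case one usually excludes over function fields. When the class is nonzero, Szpiro's inequality \cite[Prop.~4.2]{Sz2} gives
$$c_1^2(X)<(2g+2)\,c_2(X).$$
This leaves the question whether Frobenius base change is the only obstacle to a bound independent of $g$. We show that it is not, and we find the order of magnitude of the correct bound. It is governed by the rank $\rho$ of the Kodaira--Spencer map
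$$\pi_*\omega_{X/C}\longrightarrow R^1\pi_*\OO_X\otimes\Omega^1_C,\qquad 0\le\rho\le g.$$

\medskip
\noindent\textbf{Theorem 1.} If $\pi:X\to C$ is a smooth fibration in characteristic $p>0$ with $\rho\ge1$, then
$$\frac{c_1^2(X)}{c_2(X)}\le\max\Big\{2+\frac{2g}{\rho+1},\ 4+\frac{2}{2p-1}\Big\}.$$

Our main result says that growth of order $g/(\rho+1)$ occurs in every characteristic, even under the hypotheses of Parshin and Jang.

\medskip
\noindent\textbf{Theorem 2.} Let $p$ be a prime and let $\rho\ge1$ satisfy $p\nmid\rho+1$. For infinitely many $g$ there is a smooth fibration $\pi:X\to C$ over $\overline{\F}_p$, of fiber genus $g$ and Kodaira--Spencer rank $\rho$, such that
\begin{itemize}
\item[(a)] the Kodaira--Spencer class is nonzero at every point of $C$, and $\Omega^1_X$ is ample;
\item[(b)] $\pi$ is generically ordinary;
\item[(c)] $\Pic X$ is smooth;
\item[(d)] $\displaystyle\frac{c_1^2(X)}{c_2(X)}>2+\frac{3}{32(p-1)^2}\cdot\frac{g}{\rho+1}$.
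\end{itemize}

Thus the slope is unbounded in each characteristic for fibrations with unramified moduli map, and the linear growth in Szpiro's bound is optimal. Furthermore, the slopes of smooth fibrations with $\rho\ge1$ are exactly the rational numbers greater than $2$ (Corollary \ref{geography}). We do not determine the best coefficient of $g/(\rho+1)$. It lies between $3/8$ and $2$ for every odd $p$, and between $66/35$ and $2$ for $p=2$ (Remark \ref{constants}).

Among surfaces that need not carry a smooth fibration, counterexamples to the Miyaoka--Yau inequality were given by Easton \cite{E} and Urz\'ua \cite{U}. Urz\'ua obtains slopes dense in $[2,\infty)$ with smooth Picard scheme, for every $p$. In the positive direction, Langer proved the inequality for surfaces of general type that lift modulo $p^2$, for $p>2$ \cite{La}. Terzi \cite{T} and Sun and Xu \cite{SX} prove inequalities for fibrations whose total space is ordinary or Hodge--Witt. The idea that the size of the Kodaira--Spencer map should control the constants appears in Kim's height inequalities \cite{Ki}.

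The proof of Theorem 1, in section 2, applies Reider's method \cite{R} to $\Omega^1_X$, using Shepherd-Barron's instability theorem.

Theorem 2 is proved in section 3 by a variant of Kodaira's construction \cite{Ko}. Kodaira takes a cyclic cover of a product of curves, branched along two disjoint graphs that come from an automorphism without fixed points. We use instead the Frobenius endomorphism of a curve of genus $h$ over $\F_Q$ with no rational point. One branch point then moves separably, which makes the Kodaira--Spencer class nonzero. The other moves inseparably and contributes a term of order $Q/h$ to the slope. There are ordinary curves without points for which $Q$ has order $h^2$. A degree count for the Hasse invariant gives generic ordinarity, and Jang's semi-positivity theorem then gives a twist of the cover with smooth Picard scheme.

\section{Definitions and the Proof of the Inequality}

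Throughout, $k$ is algebraically closed of characteristic $p>0$.

\begin{defn}
A smooth fibration is a smooth morphism $\pi:X\to C$ from a smooth projective surface to a smooth projective curve, whose fibers are connected of genus $g\ge2$. It is isotrivial if all closed fibers are isomorphic. It is generically ordinary if Frobenius acts bijectively on $H^1(X_a,\OO_{X_a})$ for some closed fiber $X_a$.
\end{defn}

We write $q$ for the genus of $C$ and $\omega$ for $\omega_{X/C}$. For a $\Q$-divisor $D$ on $X$ we put $\deg_\pi D=D\cdot X_a$. The exact sequence
\begin{equation}\label{cot}
0\to\pi^*\Omega^1_C\to\Omega^1_X\to\omega\to0
\end{equation}
gives
\begin{equation}\label{chern}
c_2(X)=(2g-2)(2q-2),\qquad c_1^2(X)=\omega^2+2c_2(X).
\end{equation}

\begin{defn}
The Kodaira--Spencer class at $a\in C$ is the extension class of the restriction of (\ref{cot}) to $X_a$. The Kodaira--Spencer rank $\rho$ is the generic rank of the connecting homomorphism
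$\theta:\pi_*\omega\to R^1\pi_*\OO_X\otimes\Omega^1_C$ of (\ref{cot}).
\end{defn}

The class vanishes identically for an isotrivial fibration and for a Frobenius base change.

\begin{prop}\label{szpiro}
(Szpiro \cite{Sz2}) A non-isotrivial smooth fibration has $\omega^2>0$ and $q\ge2$.
\end{prop}

The next estimate also goes back to \cite{Sz2}. We include its short proof.

\begin{lem}\label{height}
Every effective $\Q$-divisor $D$ on $X$ satisfies
$$\omega\cdot D\ge\frac{\omega^2}{4g(g-1)}\deg_\pi D.$$
If $\pi$ is non-isotrivial, $\omega$ is ample.
\end{lem}

\begin{proof}
We may assume that $D$ is an irreducible curve and is not a fiber. After base change to the normalization of $D$ we obtain a smooth fibration with a section $P$. Its relative canonical class $\omega'$ satisfies
$$\omega'^2=\omega^2\deg_\pi D,\qquad \omega'\cdot P=\omega\cdot D=-P^2.$$
The class $(2g-2)P-\omega'$ has degree $0$ on the fibers, so its square is non-positive by the Hodge index theorem. This reads $\omega'^2\le4g(g-1)\,\omega'\cdot P$. Ampleness follows from Proposition \ref{szpiro} and the Nakai--Moishezon criterion.
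\end{proof}

Let $F$ denote the absolute Frobenius morphism.

\begin{prop}\label{sb}
(Shepherd-Barron \cite[Theorem 1]{SB}) Let $E$ be a vector bundle of rank $2$ on a smooth projective surface, with $c_1^2(E)>4c_2(E)$. Then for some $e\ge0$ there is an invertible subsheaf $M\subset F^{e*}E$ such that $2M-p^ec_1(E)$ has positive square and positive intersection with ample divisors.
\end{prop}

\begin{proof}[Proof of Theorem 1]
Since $\rho\ge1$, the fibration is non-isotrivial and $c_2(X)>0$. We may assume $c_1^2(X)>4c_2(X)$. By Proposition \ref{sb} and the Hodge index theorem, some $F^{e*}\Omega^1_X$ has an invertible subsheaf $M$ with
$$\deg_\pi M>p^e(g-1).$$
Take $e$ minimal with this property, and take $M$ saturated. As $\deg_\pi M>0$, the map $M\to\omega^{p^e}$ is nonzero. Hence $M=p^e(\omega-D)$ for an effective $\Q$-divisor $D$, and
$$\kappa:=\deg_\pi D<g-1.$$
The quotient $F^{e*}\Omega^1_X/M$ is $I_Z\otimes M'$, where $Z$ is a finite subscheme and $M'=p^e(\pi^*K_C+D)$. Comparing second Chern classes gives $c_2(X)\ge(\omega-D)\cdot(\pi^*K_C+D)$, that is,
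$$\kappa(2q-2)\ge\omega\cdot D-D^2.$$
The Hodge index theorem for $(2g-2)D-\kappa\omega$ gives
$$D^2\le\frac{\kappa}{g-1}\,\omega\cdot D-\frac{\kappa^2\omega^2}{4(g-1)^2}.$$
Since $\kappa<g-1$, these two inequalities and Lemma \ref{height} yield
$$\kappa(2q-2)\ge\Big(1-\frac{\kappa}{g-1}\Big)\frac{\kappa\,\omega^2}{4g(g-1)}+\frac{\kappa^2\omega^2}{4(g-1)^2}=\frac{\kappa(\kappa+1)\,\omega^2}{4g(g-1)}.$$
So, provided $\kappa>0$,
\begin{equation}\label{kappa}
\frac{c_1^2(X)}{c_2(X)}\le2+\frac{2g}{\kappa+1}.
\end{equation}
It remains to bound $\kappa$ from below.

Suppose $e=0$. On the generic fiber the sections of $\omega(-D)$ lift to $\Omega^1_X$, so they lie in the kernel of $\theta$. They have codimension at most $\kappa$ among the sections of $\omega$. Hence $\kappa\ge\rho$, and (\ref{kappa}) gives the first term of the maximum.

Suppose $e\ge1$. If the canonical connection on $F^{e*}\Omega^1_X$ preserved $M$, then $M$ would descend to a subsheaf of $F^{(e-1)*}\Omega^1_X$ by Cartier descent, against the choice of $e$. The connection therefore induces a nonzero linear map $M\otimes M'^{-1}\to\Omega^1_X$. Again by the choice of $e$, invertible subsheaves of $\Omega^1_X$ have $\deg_\pi\le g-1$. Thus
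$$p^e(2g-2-2\kappa)\le g-1,\qquad\text{so}\qquad\kappa\ge\Big(1-\frac1{2p}\Big)(g-1)>0.$$
Then $\kappa+1\ge(1-\frac1{2p})g$, and (\ref{kappa}) gives the second term.
\end{proof}

\subsection{Ampleness of $\Omega^1_X$}

Over $\C$ the following fact is due to Schneider \cite{Sc}. We give a proof that works in characteristic $p$.

\begin{prop}\label{ample}
If the Kodaira--Spencer class of a smooth fibration is nonzero at every point of $C$, then $\Omega^1_X$ is ample.
\end{prop}

\begin{proof}
Let $\xi$ be the tautological class on the bundle $\PP(\Omega^1_X)$ of rank one quotients, and let $S$ be the section defined by $\Omega^1_X\to\omega$. Then $\xi|_S=\omega$ is ample, and $\xi=S+K_C$, where $K_C$ is pulled back from $C$ and has positive degree there.

We show by induction on $m$ that $\xi^m\cdot W>0$ for every subvariety $W$ of dimension $m\ge1$. This is clear if $W\subset S$. Otherwise $S\cdot W$ and $K_C\cdot W$ are represented by effective cycles, and we are done unless both are zero. In that case $W$ is a curve in the ruled surface over some fiber $X_a$, disjoint from the section $S_a$.

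On this ruled surface, with ruling $f$, we have $S_a^2=2g-2$, and the canonical class is numerically $-2S_a+(4g-4)f$. From $W\cdot S_a=0$ we get $W\equiv b(S_a-(2g-2)f)$ with $b\ge1$. Adjunction gives
$$2p_a(W)-2=b(2-b)(2g-2).$$
As $W$ dominates $X_a$, the left side is positive, so $b=1$. Then $W$ is a section disjoint from $S_a$. It splits (\ref{cot}) on $X_a$, a contradiction.
\end{proof}

\section{Counterexamples with Nonzero Kodaira--Spencer Class}

In this section $k=\overline{\F}_p$, and $n\ge2$ is an integer prime to $p$.

We first recall the cyclic covers that we need. Let $D_1,D_2$ be effective divisors on a smooth variety, and let $N$ be a line bundle with an isomorphism $N^n\simeq\OO(D_1-D_2)$. Put
\begin{equation}\label{alg}
A=\bigoplus_{i=0}^{n-1}A_i,\qquad A_0=\OO,\qquad A_i=N^i(-D_1)\quad(0<i<n).
\end{equation}
Away from $D_1\cup D_2$ this is the algebra of a $\mu_n$-torsor. The multiplication extends everywhere. Indeed, for $0<i,j<n$ the sheaf $A_i\otimes A_j$ equals $A_{i+j}(-D_1)$, $\OO(-D_1-D_2)$ or $A_{i+j-n}(-D_2)$, according as $i+j$ is less than, equal to or greater than $n$.

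If $D_1$ and $D_2$ are disjoint, $\Spec A$ is obtained near each of them by adjoining an $n$-th root of a local equation. The root is a generator of $A_{n-1}$ near $D_1$, and of $A_1$ near $D_2$.

Now let $Y_0$ be a smooth projective geometrically connected curve of genus $h\ge2$ over $\F_Q$ with
$$Y_0(\F_Q)=\emptyset.$$
Let $Y=Y_0\otimes k$ and let $\sigma:Y\to Y$ be its $k$-linear Frobenius endomorphism. It has degree $Q$, zero differential and no fixed point.

Let $\psi:C\to Y$ be a finite separable morphism from a smooth projective curve. The graphs $\Gamma_1,\Gamma_2\subset Y\times C$ of $\psi$ and $\sigma\psi$ are disjoint. Suppose that $N$ is a line bundle on $Y\times C$ with
$$N^n\simeq\OO(\Gamma_1-\Gamma_2).$$
Then (\ref{alg}) defines a cover $\gamma:X=\Spec A\to Y\times C$. We call the projection $\pi:X\to C$ the fibration attached to $(\psi,N)$.

\begin{lem}\label{inv}
The morphism $\pi$ is a smooth fibration with
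$$g=nh,\qquad\rho=n-1,\qquad\omega^2=\frac{n^2-1}{n}(Q+1)(2h-2)\deg\psi.$$
Its Kodaira--Spencer class is nonzero wherever $\psi$ is \'etale. If $\psi$ is \'etale everywhere, then
\begin{equation}\label{slope}
\frac{c_1^2(X)}{c_2(X)}=2+\frac{(n^2-1)(Q+1)}{2n(nh-1)}>2+\frac{3Q}{8h}.
\end{equation}
\end{lem}

\begin{proof}
The local description of $\Spec A$ shows that $\pi$ is smooth. Each fiber is a cyclic cover of $Y$ of degree $n$, totally ramified at two points and \'etale elsewhere. So it is connected of genus $nh$.

Let $K$ be the pullback of $K_Y$ to $Y\times C$. Then
$$\omega\equiv\gamma^*\Big(K+\frac{n-1}{n}(\Gamma_1+\Gamma_2)\Big).$$
We have $K^2=\Gamma_1\cdot\Gamma_2=0$ and $\Gamma_i^2=-K\cdot\Gamma_i$. Also $K\cdot\Gamma_1=(2h-2)\deg\psi$ and $K\cdot\Gamma_2=Q\,K\cdot\Gamma_1$. This gives $\omega^2$. If $\psi$ is \'etale, then $2q-2=(2h-2)\deg\psi$, and (\ref{slope}) follows from (\ref{chern}).

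Let $\psi$ be \'etale at $a$. Choose a local parameter $x$ on $Y$ at $\psi(a)$, and let $t=\psi^*x$, a local parameter on $C$ at $a$. The vector field $\partial/\partial t$, defined near $Y\times\{a\}$, lifts to a rational vector field $v$ on $X$. Since $d\sigma=0$, the field $\partial/\partial t$ is tangent to $\Gamma_2$, so $v$ is regular over $\Gamma_2$. Let $R\in X_a$ be the point over $\Gamma_1$. At $R$ there are formal coordinates $z,t$ with $z^n=x-t$, and
$$v(t)=1,\qquad v(z)=-\frac1n z^{1-n}.$$
Put $E=(n-1)R$. Contraction with $v$ maps the restriction of (\ref{cot}) to $X_a$ to the sequence
\begin{equation}\label{polar}
0\to\OO_{X_a}\to\OO_{X_a}(E)\to\OO_{X_a}(E)/\OO_{X_a}\to0.
\end{equation}
It is the identity on the left. On the right it is surjective with kernel $\omega_{X_a}(-E)$. A splitting of (\ref{cot}) on $X_a$ would therefore give a nonzero map $\omega_{X_a}\to\OO_{X_a}(E)$. This is impossible because $2nh-2>n-1$. So the Kodaira--Spencer class at $a$ is nonzero.

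Finally, $\gamma_*\OO_{X_a}(E)=\bigoplus_{i=0}^{n-1}N_a^i$, where $N_a$ has degree $0$ and $N_a^n\simeq\OO_Y(\psi(a)-\sigma\psi(a))$. The map $a\mapsto N_a^n$ to the Jacobian of $Y$ has nonzero differential, so it is not constant. Hence for general $a$ none of $N_a,\dots,N_a^{n-1}$ is trivial, and $h^0(\OO_{X_a}(E))=1$. The connecting map of (\ref{polar}) is then injective, so $\ker\theta_a=H^0(\omega_{X_a}(-E))$. By Riemann--Roch this space has dimension $g-(n-1)$.
\end{proof}

\begin{lem}\label{ord}
There is a pair $(\psi,N)$ with $\psi$ \'etale of degree $n^{2h}$. If $Y$ is ordinary and $6Q\ge(p-1)nh$, the pair can be chosen so that $\pi$ is generically ordinary.
\end{lem}

\begin{proof}
Embed $Y$ in its Jacobian $J$ by means of a point $y_0$, and let $\psi:C\to Y$ be the pullback of multiplication by $n$ on $J$. This is the maximal abelian \'etale cover of exponent $n$. It is connected of degree $d=n^{2h}$. The corresponding subgroup of $\pi_1(Y)$ is topologically generated by commutators and $n$-th powers, so $\sigma$ preserves it. Hence there are exactly $d$ morphisms $\tau:C\to C$ with $\psi\tau=\sigma\psi$, each of degree $Q$.

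Pull back to $Y\times C$ the Poincar\'e bundle normalized along $y_0\times J$. Its $n$-th power agrees with $\OO(\Gamma_1-y_0\times C)$ on every $Y\times\{a\}$. Restriction to $y_0\times C$ shows that the two differ by a line bundle of degree $d$ on $C$, and such a bundle has an $n$-th root. So there is a line bundle $L$ with $L^n\simeq\OO(\Gamma_1-y_0\times C)$.

We first let the two branch points move independently. Put $T=C\times C$. On $Y\times T$, with points $(y,a,b)$, let $D_1$ and $D_2$ be the divisors $y=\psi(a)$ and $y=\psi(b)$. The quotient $\mathcal N$ of the two pullbacks of $L$ satisfies $\mathcal N^n\simeq\OO(D_1-D_2)$. Restricting $\mathcal N$ over the graph of any $\tau$ gives a pair $(\psi,N)$. This proves the first assertion.

Form the algebra (\ref{alg}) from $\mathcal N$. For $0<i<n$ the sheaf $A_i$ has degree $-1$ on the fibers of $\mathrm{pr}:Y\times T\to T$. So $V_i=R^1\mathrm{pr}_*A_i$ is locally free of rank $h$ and commutes with base change. Write $pi=i'+mn$ with $0<i'<n$, so that $0\le m\le p-1$. The $p$-th power map of $A$ is given on $A_i$ by
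$$A_i^{\otimes p}\simeq A_{i'}\big(-(p-1-m)D_1-mD_2\big)\subset A_{i'}.$$
It induces a map $F^*V\to V$, where $V=\bigoplus_{0<i<n}V_i$. Let $H\in H^0(T,(\det V)^{1-p})$ be its determinant.

Over a point $(a,a)$ every $A_i$ with $i>0$ becomes $\OO_Y(-P)$, where $P=\psi(a)$. The displayed map becomes a nonzero multiple of the inclusion $\OO_Y(-pP)\subset\OO_Y(-P)$. Since $H^1(\OO_Y(-P))=H^1(\OO_Y)$ and $Y$ is ordinary, $H(a,a)\ne0$. Thus $H$ defines an effective divisor $Z$ on $T$.

We compute its degree on $C\times\{b\}$. On the surface lying over this curve,
$$A_i\equiv-\alpha D_1-\beta D_2,\qquad\beta=i/n,\quad\alpha=1-\beta.$$
With $K$ the pullback of $K_Y$, the intersection numbers there are
$$K\cdot D_1=-D_1^2=(2h-2)d,\qquad D_1\cdot D_2=d,\qquad K\cdot D_2=D_2^2=0.$$
Grothendieck--Riemann--Roch gives $\deg V_i=-\frac12A_i\cdot(A_i-K)=-\alpha\beta hd$. Summing over $i$,
$$Z\cdot(C\times\{b\})=(p-1)\frac{n^2-1}{6n}\,hd<Qd.$$
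Each of the $d$ graphs $\{(a,\tau a)\}$ has intersection number $Q$ with the nef curve $C\times\{b\}$. So one of them is not contained in $Z$. For this $\tau$ and general $a$, Frobenius is bijective on
$$H^1(X_a,\OO_{X_a})=H^1(Y,\OO_Y)\oplus V_{(a,\tau a)}.\qedhere$$
\end{proof}

To control the Picard scheme we use the semi-positivity theorem of Jang \cite[Theorem 1(b)]{J}: for a generically ordinary semi-stable fibration, no Harder--Narasimhan slope of $R^1\pi_*\OO_X$ is positive.

\begin{lem}\label{pic}
Suppose that the fibration attached to $(\psi,N)$ is generically ordinary and that $4^q\ge nh$. Then there is $M\in\Pic(C)[n]$ such that the fibration attached to $(\psi,N\otimes M)$ is generically ordinary and its total space has smooth Picard scheme.
\end{lem}

\begin{proof}
For $0<i<n$ let $V_i$ be the first direct image of $A_i$ on $C$. It is a direct summand of $R^1\pi_*\OO_X$ of rank $h$, so it has no positive slope. Replacing $N$ by $N\otimes M$ does not change the closed fibers, and it replaces $V_i$ by $V_i\otimes M^i$.

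If $H^0(V_i\otimes M^i)\ne0$, then $M^{-i}$ is a Jordan--H\"older factor of the slope $0$ part of $V_i$. This leaves at most $h$ values of $M^i$. Each value is taken by at most $\gcd(i,n)^{2q}\le(n/2)^{2q}$ of the $n^{2q}$ bundles $M$. Since $(n-1)h<4^q$, we can choose $M$ with $H^0(V_i\otimes M^i)=0$ for all $0<i<n$.

Let $X'$ be the resulting surface. The sheaves $A_i$ with $i>0$ have zero direct image on $C$, so the Leray spectral sequence gives $H^1(Y\times C,A_i\otimes M^i)=0$. Hence
$$\dim H^1(\OO_{X'})=\dim H^1(\OO_{Y\times C})=h+q.$$
The pullback $\Pic^0(Y\times C)\to\Pic X'$ has finite kernel, so $\dim\Pic X'\ge h+q$. Thus the dimension of $\Pic X'$ equals that of its tangent space.
\end{proof}

By (\ref{slope}) we now need ordinary curves without points whose genus is as small as possible. Weil's bound forces $h>\sqrt Q/2$. For earlier work on curves without points, see \cite{HLT} and \cite{BG}.

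\begin{lem}\label{pointless}
Let $r=p^m$ with $m\ge1$, and let $Q=r^2$. There is an ordinary curve of genus $(p-1)(2r-1)$ over $\F_Q$ with no rational point.
\end{lem}

\begin{proof}
Choose a monic irreducible quadratic $P\in\F_r[u]$. Choose $\eta,c\in\F_Q^\times$ with $\Tr_{\F_Q/\F_r}\eta=0$ and $\Tr_{\F_Q/\F_p}c\ne0$. Let $Y_0$ be the smooth projective model of
$$y^p-y=c+\frac{\eta}{P(x^r+x)}.$$
The right side has exactly $2r$ poles, all simple. By the Hurwitz formula and the Deuring--Shafarevich formula \cite{Su}, the genus and the $p$-rank both equal $1-p+2r(p-1)$.

For $x\in\F_Q$ we have $x^r+x\in\F_r$, hence $P(x^r+x)\in\F_r^\times$. So the right side is regular at $x$, and its value has the same trace to $\F_p$ as $c$. At $x=\infty$ its value is $c$. Since this trace is nonzero, no point of $\PP^1(\F_Q)$ lifts to $Y_0(\F_Q)$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Put $n=\rho+1$, and let $r>1$ be a power of $p$ with $3r\ge(p-1)^2n$. Take $Y_0$ from Lemma \ref{pointless}. Its genus satisfies $2\le h<2(p-1)r$, so $6Q\ge(p-1)nh$.

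Lemma \ref{ord} gives a pair $(\psi,N)$ with $\psi$ \'etale and $\pi$ generically ordinary. The base has genus $q=n^{2h}(h-1)+1>nh$, so Lemma \ref{pic} applies. After twisting $N$ we have (b) and (c).

By Lemma \ref{inv} the Kodaira--Spencer rank is $\rho$, and the class vanishes nowhere. With Proposition \ref{ample} this proves (a).

Finally $h=g/(\rho+1)$ and $Q>h^2/(4(p-1)^2)$, so (\ref{slope}) gives (d). Letting $r$ grow gives infinitely many $g$.
\end{proof}

\begin{cor}\label{geography}
Let $p$ be a prime. The slopes of smooth fibrations over $\overline{\F}_p$ with $\rho\ge1$ are exactly the rational numbers $s>2$. Each of them is attained by a generically ordinary fibration with $\Pic X$ smooth.
\end{cor}

\begin{proof}
The slope exceeds $2$ by (\ref{chern}) and Proposition \ref{szpiro}. Conversely, let $s>2$ be rational. Take a fibration over $C$ from the proof of Theorem 2 whose slope $s_0$ satisfies $s_0-2\ge3(s-2)$. Choose positive integers $b,e$ with
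$$\frac{s_0-2}{s-2}=1+\frac{b}{e(2q-2)}.$$
The curve $C$ covers $Y$, so it has positive $p$-rank. It therefore has a connected \'etale cover $C_1$ of degree $e$, whose genus $q_1$ satisfies $b\ge4(q_1-1)\ge2q_1$.

There is a separable double cover $C'\to C_1$ whose different has degree $2b$. For odd $p$, take one branched at $2b$ points. For $p=2$, take the Artin--Schreier cover defined by a function with exactly $b$ poles, all simple.

Pull the pair $(\psi,N)$ back to $C'$. Generic ordinarity and $\rho$ are preserved. The number $\omega^2$ is multiplied by $2e$, and $2q-2$ is replaced by $2e(2q-2)+2b$. So the new slope is $s$. The twist of Lemma \ref{pic} makes the Picard scheme smooth, and by Lemma \ref{inv} it changes neither $\rho$ nor the slope.
\end{proof}

\begin{rem}\label{constants}
If properties (b) and (c) are not required, the construction comes closer to the bound of Theorem 1.

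For odd $p$, use the curve $y^2=c\,P(x^r+x)$, with $P$ as in Lemma \ref{pointless} and $c$ a non-square in $\F_{r^2}$. Elements of $\F_r^\times$ are squares in $\F_{r^2}$, so this curve has no rational point. Its genus is $h=r-1$, and (\ref{slope}) gives slopes greater than $2+\frac38\cdot\frac g{\rho+1}$.

For $p=2$, there is a smooth plane quartic over $\F_{32}$ with no rational point \cite{HLT}. With $n=5$ it gives a fibration with $g=15$, $\rho=4$ and slope $2+\frac{198}{35}>7.65$, while the bound of Theorem 1 is $8$. So the coefficient $2$ of $g/(\rho+1)$ cannot be lowered below $66/35$.

In general, applying Theorem 1 to (\ref{slope}) and letting $n\to\infty$ gives $Q+1\le4h^2$. On these fibrations Theorem 1 is thus essentially Weil's bound for a curve without points.
\end{rem}

\end{document}
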